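\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\title[A short proof of uniform stabilization]
{A short proof of uniform stabilization for non-autonomous degenerate thermoelasticity}
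\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40; Secondary 35K65, 35L05, 74F05.}
\keywords{Degenerate thermoelasticity, energy decay, Lyapunov functional, Hardy inequality}

\begin{document}
\begin{abstract}
Liao recently proved uniform exponential decay for a thermoelastic rod whose conductivity depends on time and vanishes at one end. We give a short proof of this theorem. The mechanical equation is tested with one explicit multiplier, which produces no boundary term and no lower-order remainder. The resulting Lyapunov functional serves for both the Dirichlet and the zero-flux thermal condition. The conductivity enters only through an upper bound and a Poincar\'e inequality. As a consequence, we also obtain a necessary and sufficient condition on the conductivity for uniform decay.
\end{abstract}
\maketitle

\section{Introduction}

In a thermoelastic rod, vibrations are damped only through their coupling with heat conduction. For a constant conductivity, exponential decay of the energy is classical \cite{Kim,LZ,MR}. When the conductivity vanishes at an endpoint, the dissipation no longer controls the temperature gradient there, and the boundary terms in the usual multiplier identities become hard to estimate.

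We study the system
\begin{equation}\label{eq:system}
\begin{cases}
u_{tt}-u_{xx}+\kappa\theta_x=0, & 0<x<1,\\
\theta_t-(a(x,t)\theta_x)_x+\kappa u_{xt}=0, & 0<x<1,\\
u(0,t)=u(1,t)=\theta(1,t)=0,
\end{cases}
\end{equation}
for the displacement $u$ and the temperature $\theta$. The coupling $\kappa>0$ is arbitrary, and $a\ge0$ vanishes exactly at $x=0$. At that end we prescribe either
\begin{equation}\label{eq:bc}
\theta(0,t)=0\quad\text{(Dirichlet case)}
\qquad\text{or}\qquad
(a\theta_x)(0,t)=0\quad\text{(zero-flux case)}.
\end{equation}
Regular solutions satisfy $E'=-D$, where
\[
E(t)=\frac12\int_0^1(u_t^2+u_x^2+\theta^2)\dd x,
\qquad
D(t)=\int_0^1a\,\theta_x^2\dd x.
\]

Ammari, Hassine and Robbiano \cite{AHR} proved exponential stability for a class of time-independent conductivities and small $\kappa$, using resolvent estimates. Liao \cite{Liao} proved it for every $\kappa>0$ and for time-dependent conductivities comparable to a fixed profile $\widetilde a(x)\ge cx^2$, with constants depending only on $\kappa$ and the spatial bounds. This is the theorem that we reprove.

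In the Dirichlet case, the proof in \cite[Section~4]{Liao} combines a localized primitive of the temperature with mechanical multipliers. This leaves a lower-order remainder, which is removed by single and double convolutions in time and an interpolation estimate in $H^{-1}$. An integral inequality then gives the decay. In the zero-flux case, a shorter argument is given, based on three multipliers and the trace $u_x(1,t)$. Both arguments need a bound on $x\theta_x$ in $L^2$ and a study of the limits of the solution at $x=0$.

The difficulty comes from the use of a primitive. If the primitive vanishes at $x=0$, its time derivative contains the heat flux at $x=0$. If it does not, integration by parts produces the stress at $x=0$. We avoid both traces by replacing the primitive with the operator
\begin{equation}\label{eq:K}
(Kf)(x)=\frac{1-x}{x}\int_0^x yf(y)\dd y-\frac{x}{1-x}\int_x^1(1-y)f(y)\dd y .
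\end{equation}
The function $Kf$ vanishes at both ends, and $K(g_x)$ is bounded in $L^2$ by the $L^2$ norm of $g$, whatever the boundary values of $g$. The identity $(Kf)_x=f$ is lost, but $f\mapsto(Kf)_x$ is coercive on functions of mean zero. This is enough, because $u_x$ has mean zero. We apply $K$ to the entropy $\theta+\kappa u_x$, whose time derivative is $(a\theta_x)_x$.

Several ingredients are borrowed. It is standard to correct the energy by $\int uu_t$ and by a pairing of $u_t$ with a primitive of the temperature. Besides \cite{Liao}, see the recent work of Bies and Cie\'slak \cite{BC} on a nonlinear, nondegenerate rod with insulated ends, where the boundary flux vanishes. The operator $K$ plays the part of Bogovski\u\i's operator \cite{Bog} in the pressure estimates for compressible fluids \cite{NS}. That operator inverts the divergence exactly, but the corresponding $L^2$ bound requires the normal flux to vanish. Our coercivity proof is the familiar spectral-gap argument for a Markov kernel with a Doeblin lower bound. To our knowledge, the use of \eqref{eq:K} as a multiplier is new.

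We obtain the following results.
\begin{enumerate}
\item The decay theorem of \cite{Liao} holds with prefactor $3$ and an explicit rate, under either condition in \eqref{eq:bc}. The whole proof consists of Lemma~\ref{lem:thermal} and Section~\ref{sec:decay}. The only result it quotes is the classical Hardy inequality.
\item The quadratic lower bound can be replaced by the condition $\sup_x x\int_x^1\dd y/\widetilde a(y)<\infty$, which is also necessary for uniform decay. This includes the threshold $\alpha=2$ found in \cite{Liao} for $a=x^\alpha$.
\end{enumerate}

Section~\ref{sec:setting} contains the setting and the statements. Section~\ref{sec:tools} proves the thermal estimates and, for completeness, well-posedness. The decay theorem is proved in Section~\ref{sec:decay} and the sharp criterion in Section~\ref{sec:sharp}. Section~\ref{sec:scope} gives two examples.

\section{Assumptions, functional setting and main results}\label{sec:setting}

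Functions are real valued. We write $\norm\cdot$ and $\pair\cdot\cdot$ for the norm and scalar product of $L^2=L^2(0,1)$.

\subsection{The coefficient assumptions}
The three hypotheses below are those of \cite{Liao}.

\begin{hypothesis}\label{h:space}
For each $t\ge0$, the function $a(\cdot,t)$ belongs to $C[0,1]\cap W^{1,\infty}_{\rm loc}((0,1])$, vanishes at $0$ and is positive on $(0,1]$. With $\widetilde a=a(\cdot,0)$ and constants $0<m\le1\le M$,
\[
m\widetilde a(x)\le a(x,t)\le M\widetilde a(x),\qquad 0\le x\le1,\quad t\ge0.
\]
The Dirichlet condition is imposed if $1/\widetilde a\in L^1(0,1)$, and the zero-flux condition otherwise.
\end{hypothesis}

Thus $a\le\widetilde M:=M\norm{\widetilde a}_\infty$. Let $X=H^1(0,1)$ in the Dirichlet case. In the zero-flux case, let $X=\{r\in L^\infty:xr_x\in L^\infty\}$, with norm $\norm r_\infty+\norm{xr_x}_\infty$.

\begin{hypothesis}\label{h:time}
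The map $t\mapsto a(\cdot,t)/\widetilde a$ is continuous with values in $X$ and belongs to $W^{1,\infty}(0,T;X)$ for every $T>0$.
\end{hypothesis}

\begin{hypothesis}\label{h:quad}
The constant $M_1=m^{-1}\sup_{0<x\le1}x^2/\widetilde a(x)$ is finite.
\end{hypothesis}

\subsection{Energy space and solutions}
The energy space is $\mathcal H=H_0^1(0,1)\times L^2\times L^2$, with
$\norm{(u,v,\theta)}_{\mathcal H}^2=\norm{u_x}^2+\norm v^2+\norm\theta^2$.
In the Dirichlet case, the spaces of temperatures and of fluxes are
\[
V=\{z\in AC[0,1]:\sqrt{\widetilde a}\,z_x\in L^2,\ z(0)=z(1)=0\},\qquad Y=H^1(0,1).
\]
In the zero-flux case they are
\[
V=\{z\in L^2\cap AC_{\rm loc}((0,1]):\sqrt{\widetilde a}\,z_x\in L^2,\ z(1)=0\},\qquad
Y=\{q\in H^1(0,1):q(0)=0\}.
\]
We set $\norm z_V^2=\norm z^2+\norm{\sqrt{\widetilde a}\,z_x}^2$. For $U=(u,v,\theta)$, problem \eqref{eq:system}--\eqref{eq:bc} reads $U_t=\mathcal A(t)U$, where
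\begin{gather*}
\mathcal A(t)U=\bigl(v,\ (u_x-\kappa\theta)_x,\ (a(\cdot,t)\theta_x)_x-\kappa v_x\bigr),\\
\mathcal D(t)=\{U\in\mathcal H:\ v\in H_0^1,\ \theta\in V,\ u_x-\kappa\theta\in H^1,\ a(\cdot,t)\theta_x\in Y\}.
\end{gather*}
We write $\mathcal D$ for $\mathcal D(0)$ with its graph norm.

\begin{definition}\label{def:sol}
A \emph{strong solution} starting at $s\ge0$ is a function $U\in C^1([s,\infty);\mathcal H)$ with $U(t)\in\mathcal D(t)$ and $U_t=\mathcal A(t)U$ for all $t\ge s$. An \emph{energy solution} is a limit of strong solutions in $C([s,T];\mathcal H)$ for every $T>s$.
\end{definition}

In \cite{Liao}, strong solutions are also required to be continuous in $\mathcal D$. Every solution considered there is therefore covered by Definition~\ref{def:sol}.

\subsection{Main results}
The first statement is due to Liao. It provides the solutions, but it is not used in the proof of their decay.

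\begin{theorem}[Global well-posedness]\label{thm:wp}
Under Hypotheses~\ref{h:space} and \ref{h:time}, $\mathcal D(t)=\mathcal D$ for all $t$, and $\mathcal D$ is dense in $\mathcal H$. Each datum $U_s\in\mathcal H$ at time $s\ge0$ determines a unique energy solution $U(t)=\mathcal U(t,s)U_s$, and $\mathcal U$ is an evolution family of contractions. Moreover, $\theta\in L^2(s,T;V)$ for all $T>s$, and
\begin{equation}\label{eq:energy}
E(t)+\int_s^tD(\tau)\dd\tau=E(s),\qquad t\ge s.
\end{equation}
If $U_s\in\mathcal D$, then $U$ is a strong solution and is continuous in $\mathcal D$.
\end{theorem}

The next statement is our main subject. It contains the uniform energy decay theorem of \cite[Section~2.3]{Liao}.

\begin{theorem}[Uniform energy decay]\label{thm:decay}
Let $\kappa>0$ and assume Hypotheses~\ref{h:space} and \ref{h:quad}. Put $M_0=4M_1$ and $C_\kappa=3200(\kappa+\kappa^{-1})^2$. In both boundary cases, every energy solution satisfies
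\begin{equation}\label{eq:decay}
E(t)\le3e^{-\omega(t-s)}E(s),\quad t\ge s\ge0,
\qquad\text{where}\quad
\omega=\frac{2}{3C_\kappa(2+M_0+\widetilde M)}.
\end{equation}
The same estimate holds without Hypothesis~\ref{h:quad} if $M_0$ is any constant such that
\begin{equation}\label{eq:poincare}
\norm z^2\le M_0\int_0^1a(x,t)z_x^2\dd x,\qquad z\in V,\quad t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}[Sharp criterion]\label{thm:sharp}
Let $\kappa>0$, assume Hypotheses~\ref{h:space} and \ref{h:time}, and set
\[
W(x)=\int_x^1\frac{\dd y}{\widetilde a(y)},\qquad B=\sup_{0<x<1}xW(x).
\]
\begin{enumerate}
\item If $B<\infty$, then \eqref{eq:decay} holds with $M_0=4B/m$.
\item If $B=\infty$, then $\norm{\mathcal U(t,s)}_{\mathcal L(\mathcal H)}=1$ for all $t\ge s\ge0$.
\end{enumerate}
In particular, for $a=x^\alpha$ the decay is exponential, uniformly in $\alpha\in(0,2]$, while for $\alpha>2$ the semigroup has norm $1$ at all times.
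\end{theorem}

\section{Analytic tools and global well-posedness}\label{sec:tools}

We use Hardy's inequality \cite[Theorem~327]{HLP} and its reflection about $x=1/2$:
\begin{equation}\label{eq:hardy}
\Bigl\|\frac1x\int_0^xg\dd y\Bigr\|\le2\norm g,\qquad
\Bigl\|\frac1{1-x}\int_x^1g\dd y\Bigr\|\le2\norm g,\qquad g\in L^2.
\end{equation}
The following facts are standard; compare \cite[Section~2]{AHR} and \cite[Section~3]{Liao}.

\begin{lemma}[Thermal estimates]\label{lem:thermal}
Assume Hypothesis~\ref{h:space}.
\begin{enumerate}
\item If $U\in\mathcal D(t)$, $q=a(\cdot,t)\theta_x$ and $z\in V$, then
\begin{equation}\label{eq:green}
\pair{q_x}{z}=-\int_0^1a\theta_xz_x\dd x,\qquad
\pair{\mathcal A(t)U}{U}_{\mathcal H}=-\int_0^1a\theta_x^2\dd x.
\end{equation}
In particular, strong solutions satisfy $E'=-D$.
\item Hypothesis~\ref{h:quad} implies \eqref{eq:poincare} with $M_0=4M_1$.
\end{enumerate}
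\end{lemma}

\begin{proof}
(i) Both $q_xz$ and $a\theta_xz_x$ are integrable. Integration by parts on $(\delta,1)$ gives the first identity, provided that $q(\delta)z(\delta)\to0$ along some sequence $\delta\downarrow0$. In the Dirichlet case, $q$ is bounded and $z(0)=0$. In the zero-flux case, $q(\delta)^2\le\delta\norm{q_x}^2$, and $\liminf_{\delta\downarrow0}\delta z(\delta)^2=0$ because $z\in L^2$. The second identity follows by taking $z=\theta$, since
\[
\pair{\mathcal A(t)U}{U}_{\mathcal H}
=\pair{v_x}{u_x}-\pair{u_x-\kappa\theta}{v_x}+\pair{q_x-\kappa v_x}{\theta}
=\pair{q_x}{\theta}.
\]

(ii) Since $z(1)=0$,
\[
0\le\int_\delta^1(z+2xz_x)^2\dd x
=4\int_\delta^1x^2z_x^2\dd x-\int_\delta^1z^2\dd x-2\delta z(\delta)^2.
\]
Drop the last term, use $x^2\le M_1a$, and let $\delta\downarrow0$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:decay}. It is a condensed version of the construction in \cite[Section~3]{Liao}, and it uses the following case of Kato's theorem \cite[Theorem~1.2]{Kato}.

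\begin{theorem}[Kato]\label{thm:kato}
Let $\mathcal A(t)$, $0\le t\le T$, be generators of contraction semigroups on a separable Hilbert space $\mathcal H$, with a common domain $\mathcal D$. Suppose that $\mathcal A\in W^{1,\infty}(0,T;\mathcal L(\mathcal D,\mathcal H))$. Then there is a strongly continuous evolution family $\mathcal U(t,s)$ on $\mathcal H$ such that, for $U_s\in\mathcal D$, the function $\mathcal U(\cdot,s)U_s$ belongs to $C([s,T];\mathcal D)\cap C^1([s,T];\mathcal H)$ and solves $U_t=\mathcal A(t)U$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Step 1: generation at a fixed time.}
The space $V$ is complete. Indeed, a Cauchy sequence and its weighted derivatives converge in $L^2$; the sequence also converges in each $H^1(\delta,1)$, and in $W^{1,1}(0,1)$ in the Dirichlet case. Given $(f,g,h)\in\mathcal H$, we seek $(u,\theta)\in H_0^1\times V$ such that
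\[
\pair u\psi+\pair{u_x-\kappa\theta}{\psi_x}+\pair{\theta+\kappa u_x}{z}+\int_0^1a\theta_xz_x\dd x
=\pair{f+g}{\psi}+\pair{h+\kappa f_x}{z}
\]
for all $(\psi,z)\in H_0^1\times V$. The coupling terms cancel on the diagonal, so the form is coercive and the Lax--Milgram theorem gives a solution.

Put $v=u-f$ and $q=a\theta_x\in L^2$. Then $(u_x-\kappa\theta)_x=v-g$ and $q_x=\theta+\kappa v_x-h$ belong to $L^2$. In the zero-flux case, $q^2/a$ is integrable and $1/a$ is not, which forces $q(0)=0$. Hence $U\in\mathcal D(t)$ and $(I-\mathcal A(t))U=(f,g,h)$. The domain is dense because it contains $C_c^\infty(0,1)^3$. By \eqref{eq:green} and the Lumer--Phillips theorem, $\mathcal A(t)$ generates a contraction semigroup.

\emph{Step 2: dependence on time.}
Multiplication is a bounded bilinear map $X\times Y\to Y$. In the Dirichlet case this holds because $H^1$ is an algebra. In the zero-flux case it follows from $(rq)_x=rq_x+(xr_x)(q/x)$ and \eqref{eq:hardy}. The ratio $r(t)=a(\cdot,t)/\widetilde a\ge m$ and its reciprocal both lie in $X$, so $\mathcal D(t)=\mathcal D$.

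The map $U\mapsto\widetilde a\theta_x$ is bounded from $\mathcal D$ to $Y$, since \eqref{eq:green} and the definition of $\mathcal A(0)$ give
\[
\norm{\widetilde a\theta_x}^2\le\widetilde M\norm{\mathcal A(0)U}_{\mathcal H}\norm U_{\mathcal H},
\qquad
\norm{(\widetilde a\theta_x)_x}\le(1+\kappa)\norm{\mathcal A(0)U}_{\mathcal H}.
\]
As $(\mathcal A(t)-\mathcal A(0))U=\bigl(0,0,((r(t)-1)\widetilde a\theta_x)_x\bigr)$, Hypothesis~\ref{h:time} yields $\mathcal A\in W^{1,\infty}(0,T;\mathcal L(\mathcal D,\mathcal H))$. Thus Theorem~\ref{thm:kato} applies for every $T$.

\emph{Step 3: energy data.}
Strong solutions and their differences satisfy \eqref{eq:energy} by Lemma~\ref{lem:thermal}. This gives uniqueness and contractivity. If data in $\mathcal D$ converge in $\mathcal H$, the same identity shows that the solutions converge in $C([s,T];\mathcal H)$ and that their temperatures converge in $L^2(s,T;V)$. Hence \eqref{eq:energy} passes to the limit.
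\end{proof}

\section{Uniform energy decay}\label{sec:decay}

\begin{lemma}[A substitute for the primitive]\label{lem:K}
The operator $K$ in \eqref{eq:K} maps $L^2$ into $H_0^1(0,1)$, and
\begin{alignat}{2}
&\norm{Kf}\le\norm f,\quad \norm{(Kf)_x}\le2\norm f &\qquad&\text{for } f\in L^2,\label{eq:K1}\\
&\pair{f}{(Kf)_x}\ge\tfrac18\norm f^2 &&\text{for } f\in L^2\text{ of mean zero},\label{eq:K2}\\
&\norm{K(g_x)}\le5\norm g &&\text{for } g\in H^1(0,1).\label{eq:K3}
\end{alignat}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|Kf(x)|\le\bigl((1-x)\sqrt x+x\sqrt{1-x}\bigr)\norm f$. So $Kf$ tends to zero at both ends and $\norm{Kf}\le\norm f$. Differentiating \eqref{eq:K} gives $(Kf)_x=f-Pf$, where
\[
Pf(x)=\int_0^1p(x,y)f(y)\dd y,\qquad
p(x,y)=\begin{cases}y/x^2,&y<x,\\ (1-y)/(1-x)^2,&y>x.\end{cases}
\]
This kernel satisfies
\[
\int_0^1p(x,y)\dd y=\tfrac12+\tfrac12=1,\qquad
\int_0^1p(x,y)\dd x=(1-y)+y=1,\qquad
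p(x,y)\ge\min\{y,1-y\}.
\]
The first identity gives $(Pf)^2\le P(f^2)$, and the second then gives $\norm{Pf}\le\norm f$. This proves $Kf\in H_0^1$ and \eqref{eq:K1}.

If $f$ has mean zero, then $\int_0^1(f(x)-f(y))^2\dd x=\norm f^2+f(y)^2\ge\norm f^2$. The three properties of $p$ therefore yield
\[
\pair{f}{f-Pf}
=\frac12\int_0^1\!\!\int_0^1p(x,y)\bigl(f(x)-f(y)\bigr)^2\dd x\dd y
\ge\frac{\norm f^2}{2}\int_0^1\min\{y,1-y\}\dd y=\frac{\norm f^2}{8},
\]
which is \eqref{eq:K2}.

Finally, take $f=g_x$ in \eqref{eq:K} and integrate by parts. The weights $y$ and $1-y$ remove the values $g(0)$ and $g(1)$, and we get
\[
K(g_x)(x)=g(x)-\frac{1-x}{x}\int_0^xg\dd y-\frac{x}{1-x}\int_x^1g\dd y.
\]
Now \eqref{eq:K3} follows from \eqref{eq:hardy}.
\end{proof}

\begin{proposition}[The multiplier estimate]\label{prop:F}
Let $U=(u,v,\theta)$ be a strong solution, and set
\[
q=a\theta_x,\qquad \varphi=\frac{16}{\kappa}K(\theta+\kappa u_x)-u,\qquad F=\pair v\varphi.
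\]
Then $F$ is of class $C^1$, and
\begin{equation}\label{eq:F}
|F|\le C_\kappa E,\qquad F'\le-E+C_\kappa\bigl(\norm\theta^2+\norm q^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K}, $U\mapsto\varphi$ is a bounded linear map from $\mathcal H$ to $H_0^1$. Hence $\varphi$ and $F$ are $C^1$ in time. From \eqref{eq:K1} and $\norm u\le\norm{u_x}$ we obtain $|F|\le(17+16/\kappa)E\le C_\kappa E$.

Since $v_t=(u_x-\kappa\theta)_x$ and $\varphi\in H_0^1$,
\[
F'=\pair{v}{\varphi_t}-\pair{u_x}{\varphi_x}+\kappa\pair{\theta}{\varphi_x}.
\]
The thermal equation reads $(\theta+\kappa u_x)_t=q_x$. Therefore
\[
\varphi_t=\frac{16}{\kappa}K(q_x)-v,\qquad
\varphi_x=16(Ku_x)_x-u_x+\frac{16}{\kappa}(K\theta)_x.
\]
We apply \eqref{eq:K3} to $q\in H^1$ and \eqref{eq:K2} to $u_x$, which has mean zero. Bounding the other terms by \eqref{eq:K1}, we find
\begin{align*}
\pair{v}{\varphi_t}&\le-\norm v^2+\frac{80}{\kappa}\norm v\norm q,\\
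-\pair{u_x}{\varphi_x}&\le-\norm{u_x}^2+\frac{32}{\kappa}\norm{u_x}\norm\theta,\\
\kappa\pair{\theta}{\varphi_x}&\le33\kappa\norm{u_x}\norm\theta+32\norm\theta^2.
\end{align*}
Adding these inequalities and using Young's inequality gives
\[
F'\le-\frac12\norm v^2-\frac12\norm{u_x}^2+\frac{3200}{\kappa^2}\norm q^2
+\Bigl(\frac12\Bigl(33\kappa+\frac{32}{\kappa}\Bigr)^2+32\Bigr)\norm\theta^2.
\]
The first two terms equal $-E+\frac12\norm\theta^2$, and \eqref{eq:F} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Lemma~\ref{lem:thermal}(ii), it is enough to assume \eqref{eq:poincare}. For a strong solution we then have
\[
E'=-D,\qquad \norm\theta^2\le M_0D,\qquad \norm q^2\le\widetilde MD,
\]
where the last bound comes from $a\le\widetilde M$. Put $N=C_\kappa(2+M_0+\widetilde M)$ and $L=NE+F$. By \eqref{eq:F},
\[
\frac N2E\le L\le\frac{3N}{2}E,\qquad L'\le-E\le-\frac{2}{3N}L=-\omega L.
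\]
Integration from $s$ to $t$ gives \eqref{eq:decay}. This inequality is preserved under convergence in $C([s,T];\mathcal H)$, so it holds for every energy solution.
\end{proof}

\section{The sharp threshold for general conductivities}\label{sec:sharp}

The condition $B<\infty$ is Muckenhoupt's criterion for a weighted Hardy inequality \cite{Muck}, and we recall the classical argument below. When it fails, we use states of constant stress, as Liao does for powers \cite[Section~5]{Liao}. Here these states serve as test vectors, so they need not belong to $\mathcal D$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Case 1: $B<\infty$.}
Let $z\in V$. Since $z(1)=0$ and $\int_x^1(\widetilde a\sqrt W)^{-1}\dd y=2\sqrt{W(x)}$, Cauchy--Schwarz gives
\[
z(x)^2\le2\sqrt{W(x)}\int_x^1\widetilde a(y)z_x(y)^2\sqrt{W(y)}\dd y.
\]
From $W(x)\le B/x$ we get $\sqrt{W(y)}\int_0^y\sqrt{W(x)}\dd x\le2B$. Integrating in $x$ and exchanging the integrals, we obtain $\norm z^2\le4B\int_0^1\widetilde az_x^2\dd x$. Thus \eqref{eq:poincare} holds with $M_0=4B/m$, and Theorem~\ref{thm:decay} applies.

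\emph{Case 2: $B=\infty$.}
Here $W$ is unbounded, so we are in the zero-flux case. For $0<\xi<1$, the function $z=\min\{W,W(\xi)\}$ belongs to $V$ and satisfies
\[
\int_0^1\widetilde az_x^2\dd x=W(\xi),\qquad \norm z^2\ge\xi W(\xi)^2.
\]
Given $\varepsilon>0$, choose $\xi$ with $\xi W(\xi)\ge1/\varepsilon$ and multiply $z$ by a constant so that $\norm z=1$. Then $\int_0^1\widetilde az_x^2\dd x\le\varepsilon$.

Let $Z=(\psi,0,z)$, where $\psi\in H_0^1$ is defined by $\psi_x=\kappa\bigl(z-\int_0^1z\dd y\bigr)$. Then $\norm Z_{\mathcal H}\ge1$, and $\pair UZ_{\mathcal H}=\pair{\theta+\kappa u_x}{z}$ for every $U\in\mathcal H$. Along a strong solution, \eqref{eq:green} gives
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\pair UZ_{\mathcal H}\Bigr|
=\Bigl|\int_0^1a\theta_xz_x\dd x\Bigr|\le\sqrt{M\varepsilon D}.
\]
By \eqref{eq:energy} and Cauchy--Schwarz in time,
\[
|\pair{U(t)-U(s)}{Z}_{\mathcal H}|\le\sqrt{M\varepsilon(t-s)}\,\norm{U(s)}_{\mathcal H}.
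\]
This extends to energy solutions by density. Taking $U(s)=Z$, we find
\[
1\ge\norm{\mathcal U(t,s)}_{\mathcal L(\mathcal H)}
\ge\frac{\pair{\mathcal U(t,s)Z}{Z}_{\mathcal H}}{\norm Z_{\mathcal H}^2}
\ge1-\sqrt{M\varepsilon(t-s)}.
\]
Letting $\varepsilon\downarrow0$ proves (ii).

For $a=x^\alpha$, Hypotheses~\ref{h:space} and \ref{h:time} hold with $m=M=\widetilde M=1$. If $0<\alpha\le2$, then $M_1=1$, so \eqref{eq:decay} holds with $\omega=2/(21C_\kappa)$. If $\alpha>2$, then $xW(x)=(x^{2-\alpha}-x)/(\alpha-1)$ is unbounded.
\end{proof}

\section{Examples and scope of the assumptions}\label{sec:scope}

In both examples, $a$ is any conductivity with the given initial profile that satisfies Hypotheses~\ref{h:space} and \ref{h:time}.

\begin{example}[Decay without a quadratic lower bound]
In the Dirichlet case, $B\le\norm{1/\widetilde a}_{L^1}<\infty$. The decay is therefore always exponential, even when Hypothesis~\ref{h:quad} fails. For instance, let $h_n$ be the tent function of height $8^n$, centered at $2^{-n}$, whose base has length $16^{-n}$. Define $\widetilde a$ by $1/\widetilde a=x^{-1/2}+\sum_{n\ge1}h_n$. Then $1/\widetilde a$ is integrable, while $x^2/\widetilde a(x)\ge2^n$ at $x=2^{-n}$.
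\end{example}

\begin{example}[A logarithmic loss at the critical power]
Let $\widetilde a(x)=x^2/\log(e/x)$. For $x<1/2$, integration over $(x,2x)$ gives $xW(x)\ge\frac12\log(e/(2x))$. Hence $B=\infty$ and there is no uniform decay, although $\widetilde a(x)/x^\alpha\to\infty$ as $x\downarrow0$ for every $\alpha>2$.
\end{example}

\begin{remark}[Scope of the argument]
Proposition~\ref{prop:F} uses neither the thermal boundary conditions nor the relation $q=a\theta_x$. It relies only on $u\in H_0^1$ and on the equations $u_t=v$, $v_t=(u_x-\kappa\theta)_x$ and $(\theta+\kappa u_x)_t=q_x$. This is why one computation covers both boundary cases, and why time regularity of $a$ is needed only to construct solutions. We have not optimized $C_\kappa$. For $a=x^2$ and $\kappa=1$, the zero-flux functional of \cite{Liao} gives a better numerical rate than \eqref{eq:decay}.
\end{remark}

\end{document}
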